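\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fmod}{mod}
\newcommand{\lid}{\mathit{l.}\mathrm{id}_R(U)}
\newcommand{\rid}{\mathit{r.}\mathrm{id}_S(U)}
\newcommand{\gap}{\par\vspace{0.2cm}}
\newcommand{\eop}{\hfill$\square$\gap}

\title{\bf A Short Proof of the Equality of the Finite Injective
Dimensions of a Generalized Tilting Module
\thanks{2020 {\it Mathematics Subject Classification}. 16E10, 16E30.}
\thanks{{\it Key words and phrases}. generalized tilting modules,
injective dimension, top Ext functors, Zaks' lemma.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=18pt \maketitle

\begin{abstract}
Suppose that $_RU$ is a generalized tilting module over a left
noetherian ring $R$ and that $S=\End(_RU)$ is right noetherian. A
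theorem of Huang says that if $U$ has finite injective dimension over
both rings, then the two dimensions agree. We give a short proof that
uses only finitely generated modules. If $d$ bounds both dimensions,
then interchanging the arguments of $U$-valued bilinear maps gives
$\Hom_R(\Ext_S^d(N,U),M)\cong\Hom_S(\Ext_R^d(M,U),N)$ for all finitely
generated $_RM$ and $N_S$. The theorem follows on taking
$M=\Ext_S^d(N,U)$.
\end{abstract}

\vspace{0.8cm}

\centerline{\bf 1. Introduction}
\gap

For a ring $R$, we write $\fmod R$ and $\fmod R^{op}$ for the
categories of finitely generated left and right $R$-modules. For
$U\in\fmod R$, the direct summands of finite direct sums of copies of
$U$ form the subcategory ${\rm add}_RU$.
\gap

{\bf Definition 1.1}$^{\rm [W2]}$ Let $R$ be left noetherian. A module
$U\in\fmod R$ is {\it generalized tilting} (or {\it Wakamatsu
tilting}) if $\Ext_R^i(U,U)=0$ for all $i\geq 1$ and there is an exact
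sequence
$$0\to{_RR}\to U_0\to U_1\to\cdots \eqno{(1)}$$
with all $U_i\in{\rm add}_RU$ which $\Hom_R(-,U)$ leaves exact.
\gap

Such a module is also a right module over $S=\End(_RU)$, so it has two
injective dimensions. Suppose that both are finite. Zaks showed that
they are equal when $U=R$ is a two-sided noetherian ring ([Z] Lemma
A), and Wakamatsu showed the same for any $U$ over an Artin algebra
([W1] Theorem). Huang proved the equality whenever $R$ is left
noetherian and $S$ is right noetherian ([H2] Theorem 2.7). Finiteness
on one side is not enough: Shaul [Sh] has constructed a two-sided
noetherian ring whose self-injective dimensions are $1$ and $\infty$.

The aim of this paper is a simpler proof of Huang's theorem. The proof
in [H2] starts from an injective cogenerator $_RQ$. Two lemmas taken
from [H1] identify the injective dimension of $U_S$ with the flat
dimension of $\Hom_R(U,Q)$, and the latter with the $U$-limit
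dimension of $Q$. Lazard's description of flat modules and the
behaviour of Ext under direct limits are then used to split off the
last term of a resolution of $Q$. Related symmetry theorems have since
been proved for relative homological dimensions over more general
rings (see [TH] and [BEGO] Section 4), but we know of no simpler proof
of the theorem in the literature.

In Section 2 we show that, if $d$ bounds both dimensions, then
$$\Hom_R(\Ext_S^d(N,U),M)\cong\Hom_S(\Ext_R^d(M,U),N) \eqno{(2)}$$
for all $M\in\fmod R$ and $N\in\fmod S^{op}$. So one of the two
functors $\Ext^d(-,U)$ vanishes exactly when the other does, which is
the theorem. The proof of (2) consists of one dimension shift and an
interchange of the two arguments of a bilinear map. It needs no
injective cogenerators, flat modules, tensor products, direct limits
or auxiliary dimensions. We quote only Baer's criterion and the two
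basic properties of projective resolutions of complexes. Section 3,
which is not needed for this proof, gives a variant that uses Tor in
place of resolutions of complexes.

The two lemmas of Section 2 are known, and we prove them so that the
whole argument is on the page. Lemma 2.1 is part of [W2] Corollary
3.2. Lemma 2.2 is a form of Grothendieck's biduality ([Ha] Chapter V,
Section 2), which was extended to noncommutative rings by Yekutieli
[Y] and Miyachi [M]. Our contribution is the observation that
biduality gives (2) and that (2) gives the theorem. We have not found
this argument elsewhere.

From now on $R$ is left noetherian, $_RU$ is generalized tilting, and
$S=\End(_RU)$ is right noetherian and acts on $U$ from the right. The
injective dimensions of $_RU$ and $U_S$ are written $\lid$ and $\rid$.
We write $(-)^*$ for both $\Hom_R(-,U)$ and $\Hom_S(-,U)$, and we
exclude the trivial case $U=0$.

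\vspace{0.5cm}

\centerline{\bf 2. The top Ext functors}
\gap

In this section we prove (2) and deduce Huang's theorem. We first
check that the two sides of $U$ play the same role.
\gap

{\bf Lemma 2.1} ([W2] Corollary 3.2) {\it Over each of $R$ and $S$,
the module $U$ is finitely generated, $\Ext^i(U,U)=0$ for $i\geq 1$,
and the evaluation map $P\to P^{**}$ is bijective for every finitely
generated projective module $P$.}
\gap

{\it Proof.} The first two assertions over $R$ and the isomorphism
$S\cong\Hom_R(U,U)=S^{**}$ hold by hypothesis. The dual of (1) is a
resolution $\cdots\to U_1^*\to U_0^*\to U_S\to 0$ by finitely
generated projective $S$-modules. Since $U^{**}=S^*=U$, evaluation
identifies $U_0^{**}\to U_1^{**}\to\cdots$ with
$U_0\to U_1\to\cdots$. Taking cohomology shows that
$\Ext_S^i(U,U)=0$ for $i\geq 1$ and that $R\to R^{**}$ is bijective.
\eop

Only these properties of $U$ are used below, so each statement has a
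mirror image with $_RU$ and $U_S$ interchanged.

Complexes are indexed cohomologically, and a module is regarded as a
complex in degree $0$. For complexes $X$ and $Y$, $\Hom(X,Y)$ is the
usual complex with $\prod_i\Hom(X^i,Y^{i+k})$ in degree $k$. We write
$X\simeq Y$ if $X$ and $Y$ are joined by a chain of
quasi-isomorphisms. We recall two textbook facts, both proved by
descending induction on the degree (see [Ha] Chapter I, Section 4 for
the dual statements).

(A) If $X$ is a complex in $\fmod R$ with $H^i(X)=0$ for $i>d$, then
there is a quasi-isomorphism $L\to X$, where $L$ is a complex of
finitely generated projective modules with $L^i=0$ for $i>d$.

(B) For such a complex $L$, the functor $\Hom_R(L,-)$ preserves
quasi-isomorphisms.
\gap

{\bf Lemma 2.2} {\it Assume that $\lid$ and $\rid$ are at most
$d<\infty$, and let $N\in\fmod S^{op}$. Then there is a complex $L$ of
finitely generated projective left $R$-modules such that}
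$$L^i=0\ \text{ for } i>d,\qquad H^d(L)\cong\Ext_S^d(N,U),\qquad
L^*\simeq N.$$

{\it Proof.} Let $P$ be a resolution of $N$ by finitely generated
projective modules. The complex $P^*$ has terms in ${\rm add}_RU$, and
$H^i(P^*)=\Ext_S^i(N,U)$ vanishes for $i>d$. Choose $L\to P^*$ as in
(A). The first two conditions then hold.

The cone $C$ of $L\to P^*$ is exact, and $\Ext_R^j(C^i,U)=0$ for all
$i$ and all $j\geq 1$. Break $C$ into short exact sequences
$0\to Z^i\to C^i\to Z^{i+1}\to 0$. Dimension shifting gives
$$\Ext_R^1(Z^i,U)\cong\Ext_R^{d+1}(Z^{i+d},U)=0$$
for all $i$, so $C^*$ is exact. This means that $P^{**}\to L^*$ is a
quasi-isomorphism. Hence $L^*\simeq P^{**}\cong P\simeq N$ by Lemma
2.1. \eop

{\bf Proposition 2.3} {\it Assume that $\lid$ and $\rid$ are at most
$d<\infty$. For all $M\in\fmod R$ and $N\in\fmod S^{op}$ there is an
isomorphism of abelian groups}
$$\Hom_R(\Ext_S^d(N,U),M)\cong\Hom_S(\Ext_R^d(M,U),N).$$

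{\it Proof.} Choose $L$ for $N$ by Lemma 2.2, and choose a complex $F$
of right $S$-modules for $M$ by the mirror image of that lemma. Then
$$\Hom_R(L,M)\simeq\Hom_R(L,F^*)\cong\Hom_S(F,L^*)\simeq\Hom_S(F,N).
\eqno{(3)}$$
The outer steps hold by (B). The middle one interchanges the
arguments: it sends $\varphi$ to $\psi$, where
$\psi(y)(x)=(-1)^{ij}\varphi(x)(y)$ for $x\in L^i$ and $y\in F^j$.

Since $L$ and $F$ vanish above degree $d$, the cohomology groups in
degree $-d$ at the two ends of (3) are $\Hom_R(H^d(L),M)$ and
$\Hom_S(H^d(F),N)$. These are the groups in the statement. \eop

Huang's theorem now follows.
\gap

{\bf Theorem 2.4} ([H2] Theorem 2.7) {\it If $\lid$ and $\rid$ are
both finite, then $\lid=\rid$.}
\gap

{\it Proof.} Suppose not. By symmetry we may assume that
$\lid<\rid=d$. By Baer's criterion there is a cyclic module $N_S$ with
$M=\Ext_S^d(N,U)\neq 0$. Being a subquotient of a finite direct sum of
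copies of $_RU$, the module $M$ lies in $\fmod R$. Proposition 2.3
gives
$$0\neq\Hom_R(M,M)\cong\Hom_S(\Ext_R^d(M,U),N).$$
Thus $\Ext_R^d(M,U)\neq 0$, contrary to $\lid<d$. \eop

{\it Remark.} (1) If $U=R$ is a two-sided noetherian ring of global
dimension at most $d$, then both groups in Proposition 2.3 are
$\Tor_d^R(N,M)$. So the proposition plays the part that the symmetry
of Tor plays in Auslander's proof that the left and right global
dimensions of such a ring agree ([A] Corollary 5).

(2) The argument takes place in the abelian categories $\fmod R$ and
$\fmod S^{op}$. It therefore also applies when $R$ is left coherent,
$S$ is right coherent and $_RU$ is finitely presented. One reads
``finitely presented'' for ``finitely generated'' and ``cyclic'', and
replaces the injective dimension by the FP-injective dimension, the
supremum of those $i$ for which $\Ext^i(-,U)$ is non-zero on finitely
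presented modules. For earlier results over coherent rings, see [DC]
and [HK] when $U=R$, and [BEGO] Section 4 in general.

\vspace{0.5cm}

\centerline{\bf 3. A variant using Tor}
\gap

In this section we prove Theorem 2.4 from a different symmetric
formula, using nothing from Section 2 except Lemma 2.1. For injective
modules $_RI$ and $E_S$, put ${^*I}=\Hom_R(U,I)$ and
${^*E}=\Hom_S(U,E)$.

The ingredients here are known. Lemma 3.1 and the resolution
$U\otimes_SG$ below are also used in [H2], and Proposition 3.2 is a
case of [HW] Theorem 6.4. For $U=R$, comparing the two sides through
Tor of two injective modules is a familiar device (compare [DC] and
[E] Section 5).
\gap

{\bf Lemma 3.1} ([CE] Chapter VI, Proposition 5.3) {\it Let $_RI$ be
injective. Then
$$\Tor_i^S(N,{^*I})\cong\Hom_R(\Ext_S^i(N,U),I)$$
for $N\in\fmod S^{op}$ and $i\geq 0$. If $i>\rid$, then
$\Tor_i^S(-,{^*I})$ vanishes on all right $S$-modules.}
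\gap

{\it Proof.} The natural map $P\otimes_S{^*I}\to\Hom_R(P^*,I)$, which
sends $x\otimes f$ to $g\mapsto f(g(x))$, is bijective for $P$
finitely generated and free. Apply it to a resolution of $N$ by such
modules and use the exactness of $\Hom_R(-,I)$. The last assertion
follows because Tor commutes with direct limits. \eop

{\bf Proposition 3.2} {\it If $_RI$ and $E_S$ are injective, then
$\Tor_i^R({^*E},I)\cong\Tor_i^S(E,{^*I})$ for all $i\geq 0$.}
\gap

{\it Proof.} Let $G$ be a free resolution of ${^*I}$ over $S$. By
Lemma 2.1 and Lemma 3.1 with $N=U$, evaluation makes $U\otimes_SG$ a
resolution of $_RI$ by direct sums of copies of $U$. By the mirror
image, ${^*E}\otimes_RU\cong E_S$ and $\Tor_j^R({^*E},U)=0$ for
$j\geq 1$. So this resolution computes $\Tor^R({^*E},I)$, and
$\Tor_i^R({^*E},I)\cong H_i({^*E}\otimes_RU\otimes_SG)\cong
H_i(E\otimes_SG)=\Tor_i^S(E,{^*I})$. \eop

{\it Second proof of Theorem 2.4.} Let $d=\rid$ and choose a cyclic
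module $N_S$ with $M=\Ext_S^d(N,U)\neq 0$. Embed $M$ in an injective
module $_RI$ and $N$ in an injective module $E_S$. By Lemma 3.1,
$\Tor_{d+1}^S(E/N,{^*I})=0$. Hence
$$0\neq\Hom_R(M,I)\cong\Tor_d^S(N,{^*I})\hookrightarrow
\Tor_d^S(E,{^*I})\cong\Tor_d^R({^*E},I).$$
The mirror image of Lemma 3.1 now gives $d\leq\lid$. The opposite
inequality follows by symmetry. \eop

\vspace{0.3cm}

\end{document}
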